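\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newcommand{\wt}{\widetilde}

\title{A short proof of the hyperbolicity of the sphere complex\\ by simultaneous surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Handel and Mosher showed that the free splitting complex of $F_n$, or equivalently Hatcher's sphere complex, is Gromov hyperbolic. Hilion and Horbez showed that surgery paths in this complex are unparameterized quasi-geodesics.

We give a short proof of both theorems. We surger finitely many spheres, which may intersect each other, towards a common target, and follow any two of them until they have a descendant in common. The sets obtained in this way form slim triangles. The proof needs no projection maps, no combing diagrams and no Masur--Minsky axioms.
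\end{abstract}

\section{Introduction}

Let $M=\#_nS^1\times S^2$, a closed $3$-manifold whose fundamental group is the free group $F_n$. By a \emph{sphere} we mean an embedded $2$-sphere in $M$ that bounds no ball, usually considered up to isotopy. A \emph{sphere system} is a nonempty set of pairwise non-isotopic spheres that can be realized disjointly. Sphere systems are the simplices of Hatcher's \emph{sphere complex} $\mathcal S'_n$ \cite{Hat95}, which is isomorphic to the free splitting complex of $F_n$ \cite[Lemma 2]{AS11}. Our aim is to simplify the proof of the following theorem.

\begin{theo}[Handel--Mosher \cite{HM13}]\label{thm:hyp}
For every $n$, the complex $\mathcal S'_n$ is Gromov hyperbolic for its simplicial metric.
\end{theo}

The original proof uses fold paths. Bestvina and Feighn sketched a streamlined version in the appendix of \cite{BF14}, and the argument has been extended to free products \cite{HM14,Hor16}; see \cite{HM26} for a recent account. Hilion and Horbez gave a shorter, topological proof using surgery paths, which are recalled in Section~\ref{sec:paths}. It also yields the next statement, which we reprove as well.

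\begin{theo}[Hilion--Horbez \cite{HH17}]\label{thm:qg}
All surgery paths in $\mathcal S'_n$ are unparameterized quasi-geodesics, with constants that depend only on $n$.
\end{theo}

These proofs follow a common plan. One defines a projection of the complex to each preferred path and checks the three axioms of Masur and Minsky \cite{MM99}. The hardest axiom is obtained by combing a path along a zig-zag geodesic and repeatedly contracting the resulting diagram.

\bigskip

We replace this plan by one observation. Surgery towards a fixed target can be performed on any finite set of spheres, \emph{whether or not they are disjoint}. Each sphere $x$ of the set then has a system $x(t)$ of descendants at time $t$, and the clock is the same for all of them. Let $\Lambda(x,y)$ consist of the descendants of $x$ and $y$ that appear before $x(t)$ and $y(t)$ first share a sphere. A single estimate (Proposition~\ref{prop:merge}) says that $\Lambda(x,y)$ is bounded when $x$ and $y$ are disjoint. Now let $x,y,z$ be arbitrary. Until $z(t)$ has met both $x(t)$ and $y(t)$, the set $\Lambda(x,y)$ runs alongside $\Lambda(x,z)\cup\Lambda(z,y)$. From then on, the system $z(t)$ contains a descendant of $x$ and a descendant of $y$. These are disjoint, so by the same estimate $\Lambda(x,y)$ ends within a bounded distance. Hence the sets $\Lambda$ form slim triangles, and both theorems follow quickly.

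Apart from elementary facts about hyperbolic spaces, we quote only the classical results of Laudenbach and Hatcher in Proposition~\ref{prop:nf}. The proof shows that triangles in the $1$-skeleton are $O(n\log n)$-slim. It does not decide whether the constant can be made independent of $n$, a question discussed in \cite{CQR17}.

\bigskip

Several ingredients come from earlier work. Proposition~\ref{prop:merge} is a form of the blue--red lemma of Handel and Mosher, stated for spheres in \cite[Proposition 6.2]{HH17}. Our proof of it uses a variant of their complexity, but avoids the reordering of surgeries and the vanishing disks of \cite{HH17}. In \cite{HM13,HH17} this lemma serves to shorten paths of length four; the new point here is that a common clock lets us apply it to an arbitrary triple. For arcs on a surface, the first common descendant of two surgery sequences was used by Clay, Rafi and Schleimer to define projections \cite{CRS14}. Finally, Proposition~\ref{prop:morse} is the ``guessing geodesics'' argument of Masur--Schleimer \cite{MS13} and Bowditch \cite[Proposition 3.1]{Bow14}. We include its short proof, since our sets are defined for only finitely many vertices at a time.

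\section{The sphere complex}

As $\mathcal S'_1$ is a point, we assume $n\ge2$. A sphere system then has at most $3n-3$ elements. We work in the $1$-skeleton of $\mathcal S'_n$, with its path metric $d$, and write $N_r(X)$ for the closed $r$-neighborhood of a set $X$. The $1$-skeleton is quasi-isometric to $\mathcal S'_n$. It is also quasi-isometric to the graph of sphere systems used in \cite{HH17}, by sending a system to any of its spheres.

\subsection{Sides and Hatcher's normal form}

The ends of the universal cover $\wt M$ form the Cantor set $\partial F_n$. A lift $\wt s$ of a sphere $s$ cuts $\wt M$ into two halves, and so divides the ends into two nonempty clopen sets. We call them the \emph{sides} of $\wt s$, and also sides of $s$. Distinct lifts of $s$ have no side in common, because a nontrivial element of $F_n$ has north-south dynamics on $\partial F_n$ and so cannot preserve a side. Two sides $A$ and $E$ \emph{cross} if the four sets $A\cap E$, $A\smallsetminus E$, $E\smallsetminus A$ and $\partial F_n\smallsetminus(A\cup E)$ are nonempty. We then say that the corresponding lifts cross. Crossing lifts necessarily intersect.

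\begin{prop}[Laudenbach \cite{Lau73}, Hatcher \cite{Hat95}]\label{prop:nf}
\leavevmode
\begin{enumerate}[(i)]
\item Two spheres are isotopic if and only if they have a side in common. Two disjoint isotopic spheres cobound a product $S^2\times[0,1]$, and every sphere inside this product is isotopic to them.
\item Given sphere systems $S$ and $\Sigma$, one can isotope $S$ into \emph{normal form}: a lift of a sphere of $S$ meets a lift of a sphere of $\Sigma$ only if they cross, and in that case they meet transversely in a single circle.
\end{enumerate}
\end{prop}

For (ii), see \cite[Proposition 1.1]{Hat95} and \cite[Section 7.1]{HOP14}, and for the formulation in terms of ends, see \cite[Lemma 3.2]{GP09} and \cite[Lemmas 2.1 and 2.2]{Iez16}. The usual definition of normal form asks that two intersecting lifts meet in one circle and that none of the four quadrants they bound be a ball. The latter condition says that each quadrant contains an end. Spheres common to $S$ and $\Sigma$ are pushed off each other.

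By (ii), we have $d(s,s')\le1$ if and only if no side of $s$ crosses a side of $s'$. Moreover, only finitely many sides of $s$ cross a given side of $s'$.

\subsection{Surgery paths}\label{sec:paths}

Fix a \emph{target} system $\Sigma$, and let $S$ be a system in normal form with respect to $\Sigma$. Let $D\subset\Sigma$ be an \emph{innermost disk}, that is, a disk with $D\cap S=\partial D$. Its boundary cuts some sphere $s\in S$ into two disks. Capping each of them with a parallel copy of $D$ gives the two \emph{children} of $s$. \emph{Surgery along $D$} replaces $s$ by its children and then deletes parallel copies. The children can be made disjoint from all of $S$, so the union of the old and new systems is again a system.

A \emph{surgery path} is a sequence $S_0,\dots,S_{K-1},S_K=\Sigma$ in which $S_{K-1}$ is disjoint from $\Sigma$ and, for $j<K-1$, the system $S_{j+1}$ is obtained by putting $S_j$ in normal form and performing one surgery.

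Surgery can be described entirely in terms of sides.

\begin{lemma}\label{lem:sides}
Let $S$ be in normal form, and let $\wt s$ and $\wt\sigma$ be intersecting lifts of spheres of $S$ and $\Sigma$, with sides $A$ and $E$ respectively. Let $H$ be the half of $\wt M$ bounded by $\wt s$ whose set of ends is $A$. The disk $\wt\sigma\cap H$ projects to an innermost disk if and only if no side $A'\subsetneq A$ of a sphere of $S$ crosses $E$. In that case, the children have sides $A\cap E$ and $A\smallsetminus E$.
\end{lemma}

\begin{proof}
A lift of a sphere of $S$, other than $\wt s$, meets the disk exactly when it lies in $H$ and crosses $\wt\sigma$. It lies in $H$ exactly when one of its sides is properly contained in $A$. This proves the first claim. The children lift to the boundaries of the two quadrants into which $\wt\sigma$ cuts $H$, pushed slightly inwards. This proves the second, and shows that the children do not bound balls.
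\end{proof}

Let $\iota(s)$ be the least possible number of intersection circles between $s$ and $\Sigma$. It is attained in normal form, since crossing lifts must meet. Surgery removes a circle, so the children $s_1,s_2$ of $s$ satisfy
\begin{equation}\label{eq:drop}
\iota(s_1)+\iota(s_2)<\iota(s).
\end{equation}
In particular, surgery paths exist and $\mathcal S'_n$ is connected.

\section{Simultaneous surgery}

The condition in Lemma~\ref{lem:sides} makes sense for spheres that are not disjoint.

\begin{de}
Let $Z$ be any finite set of spheres. A \emph{move} on $Z$ is a pair $(A,E)$, where $E$ is a side of a sphere of $\Sigma$, and $A$ is minimal for inclusion among the sides of spheres of $Z$ that cross $E$. Performing the move means replacing the sphere $s\in Z$ that has side $A$ by its children, the spheres with sides $A\cap E$ and $A\smallsetminus E$. A \emph{simultaneous surgery} of $Z$ is a sequence $Z=Z(0),\dots,Z(T)$, each term obtained from the previous one by a move, such that $\iota$ vanishes on $Z(T)$.
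\end{de}

The children exist by Lemma~\ref{lem:sides} applied to $\{s\}$. A move is available unless $\iota$ vanishes on $Z$, and by \eqref{eq:drop} every move decreases $\sum_{s\in Z}\iota(s)$. So every sequence of moves extends to a simultaneous surgery.

For $X\subseteq Z$, the set $X(t)\subseteq Z(t)$ of \emph{descendants} of $X$ is defined inductively. We set $X(0)=X$, and obtain $X(t+1)$ from $X(t)$ by replacing the surgered sphere by its children if this sphere belongs to $X(t)$, and doing nothing otherwise. We write $x(t)$ for $\{x\}(t)$. Clearly $X(t)=\bigcup_{x\in X}x(t)$.

\begin{lemma}\label{lem:sim}
Let $Z$ be a finite set of spheres.
\begin{enumerate}[(i)]
\item In any simultaneous surgery of $Z$, if $x(t)$ and $y(t)$ share a sphere, then so do $x(t+1)$ and $y(t+1)$.
\item If $S\subseteq Z$ is a system, then $S(t+1)$ either equals $S(t)$ or is obtained from it by one surgery. In particular, $S(t)\cup S(t+1)$ is a system.
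\item For every surgery path $S=S_0,\dots,S_K=\Sigma$ with $S\subseteq Z$, there is a simultaneous surgery of $Z$ in which $S(t)$ runs through $S_0,\dots,S_{K-1}$, with repetitions.
\end{enumerate}
\end{lemma}

\begin{proof}
A shared sphere either persists or has shared children, which gives (i). A move on $Z(t)$ is also a move on every subset containing the surgered sphere, so (ii) follows from Lemma~\ref{lem:sides}.

For (iii), suppose we have reached $S(t)=S_j$ with $j<K-1$. By Lemma~\ref{lem:sides}, the next surgery of the path is a move $(A,E)$ on $S_j$. As long as some side $A'\subsetneq A$ of a current sphere crosses $E$, choose a minimal one and perform the move $(A',E)$. By minimality of $A$, this does not affect $S_j$. After finitely many such moves, $(A,E)$ is a move on the whole set, and we perform it. Once $S_{K-1}$ is reached, we finish arbitrarily.
\end{proof}

\section{Common descendants and the diameter bound}

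Fix a simultaneous surgery of a finite set $Z$.

\begin{prop}\label{prop:merge}
Let $u,v\in Z$ be adjacent. If $u(\tau)$ and $v(\tau)$ share no sphere, then $u(\tau)\subseteq N_{6n-5}(v)$.
\end{prop}

For $t\le\tau$, the system $u(t)\cup v(t)$ is partitioned into the \emph{red} spheres $u(t)$ and the \emph{blue} spheres $v(t)$. We realize these systems one after the other in $M$, passing from each to the next by an isotopy, a surgery, and the deletion of parallel copies. A \emph{region} of $M$ or $\wt M$ is a component of the complement of the red spheres or of their lifts. A region of $M$ is \emph{empty} if it is simply connected and contains no blue sphere. Set
\[
c(t)=\#\{\text{red spheres}\}-\#\{\text{empty regions}\}.
\]
The number of regions of $M$ exceeds the number of red spheres by at most one, and some region is not empty. Hence $0\le c(t)\le3n-3$.

A set of ends is \emph{confined} at time $t$ if it is a Boolean combination of sides of blue lifts that all lie in a single region of $\wt M$.

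\begin{lemma}\label{lem:count}
For $t<\tau$ we have $c(t+1)\ge c(t)$. If equality holds, then every set confined at time $t$ is confined at time $t+1$.
\end{lemma}

\begin{proof}
Isotopies affect neither $c$ nor confinement. We examine the other operations, counting parallel copies separately until they are deleted.

\smallskip
\emph{Surgery on a blue sphere.} The disk misses the red spheres, so $c$ is unchanged. Each lift of the surgered sphere is replaced by two lifts in the same region. Its sides are Boolean combinations of theirs, because $A=(A\cap E)\cup(A\smallsetminus E)$. So confined sets stay confined.

\smallskip
\emph{Surgery on a red sphere.} The disk $D$ misses the blue spheres, and its interior lies in a region $Y$. The surgery removes a thickening of $D$ from $Y$. It attaches this thickening as a $2$-handle, along a null-homotopic circle, on the other side of the sphere. Thus, in both $M$ and $\wt M$, the new regions correspond to the old regions cut along $D$ or its lifts, with the same fundamental groups and the same blue spheres.

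Cutting $Y$ along $D$ gives one or two pieces. If it gives two empty pieces, then $Y$ was empty, by van Kampen's theorem. So the number of empty regions grows by at most one, while the number of red spheres grows by exactly one. Hence $c$ does not decrease.

Suppose that $c$ is unchanged. If $Y$ contains no blue sphere, then no region containing a blue lift is cut. Otherwise, $Y$ is cut into an empty piece and a piece $Y'$ containing all its blue spheres. Then $\pi_1(Y')\to\pi_1(Y)$ is onto, so the preimage of $Y'$ in each region of $\wt M$ above $Y$ is connected. In both cases, blue lifts that lay in the same region still do, so confined sets stay confined.

\smallskip
\emph{Deletion of a parallel copy.} Parallel spheres have the same color, because $u(t+1)\cap v(t+1)=\emptyset$. By Proposition~\ref{prop:nf}(i), we may delete one of two copies that cobound a product containing no other red or blue sphere. If they are red, we lose one red sphere and one empty region, and no blue lifts are separated. If they are blue, every deleted lift has a parallel lift, with the same sides, in the same region. In both cases $c$ is unchanged and confined sets stay confined.
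\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:merge}]
First note that a set confined at time $t$ crosses no side of a red sphere of that time. Indeed, suppose it is confined in the region $\wt Y$, and consider a red lift. The half of $\wt M$ bounded by this lift and not containing $\wt Y$ is connected and misses the blue lifts in $\wt Y$. So its set of ends is contained in, or disjoint from, each side of these blue lifts. The same then holds for every Boolean combination of these sides.

By Lemma~\ref{lem:count}, the set $\{0,\dots,\tau\}$ splits into consecutive intervals $I_1,\dots,I_m$ on which $c$ is constant, with $m\le3n-2$. Let $b_k$ be a blue sphere at the first time of $I_k$, so that $b_1=v$. The sides of $b_k$ are confined at that time, and hence throughout $I_k$. Therefore $b_k$ is within distance $1$ of every sphere that is red at some time in $I_k$. A red sphere at the last time of $I_k$ is also within distance $1$ of $b_{k+1}$, by Lemma~\ref{lem:sim}(ii). So $d(b_k,b_{k+1})\le2$, and every sphere of $u(\tau)$ is within $2(m-1)+1\le6n-5$ of $v$.
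\end{proof}

\section{Slim triangles}

\subsection{Following two spheres until they meet}

Given a simultaneous surgery of $Z$ and spheres $x,y\in Z$, define
\[
\Lambda(x,y)=\bigcup_{t\,:\;x(t)\cap y(t)=\emptyset}\big(x(t)\cup y(t)\big).
\]
This is a finite set, symmetric in $x$ and $y$, and $\Lambda(x,x)=\emptyset$. Put $h=6n$.

\begin{lemma}\label{lem:slim}
Let $x,y,z\in Z$.
\begin{enumerate}[(i)]
\item If $d(x,y)\le1$, then $\Lambda(x,y)\subseteq N_h(\{x,y\})$.
\item In general, $\Lambda(x,y)\subseteq N_h\big(\Lambda(x,z)\cup\Lambda(z,y)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Proposition~\ref{prop:merge}. For (ii), write $\Lambda'=\Lambda(x,z)\cup\Lambda(z,y)$, and suppose that $x(t)\cap y(t)=\emptyset$. By symmetry, it suffices to show that $x(t)\subseteq N_h(\Lambda')$.

If $z(t)$ shares no sphere with $x(t)$, then $x(t)\subseteq\Lambda(x,z)$. If it shares a sphere with $x(t)$ but none with $y(t)$, then $x(t)$ lies within distance $1$ of $z(t)\subseteq\Lambda(z,y)$.

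Otherwise, let $t_0\le t$ be the first time at which there exist spheres $u\in z(t_0)\cap x(t_0)$ and $v\in z(t_0)\cap y(t_0)$. We have $t_0\ge1$ because $x\ne y$, and $z(t_0-1)\subseteq\Lambda'$ by minimality of $t_0$. So $d(v,\Lambda')\le1$. The descendants of $u$ and $v$ at time $t$ lie in $x(t)$ and $y(t)$ respectively, so they share no sphere. In particular $u\ne v$, and these spheres are adjacent because both belong to the system $z(t_0)$. Proposition~\ref{prop:merge}, applied from time $t_0$ on, shows that some sphere of $x(t)$ is within $6n-5$ of $v$. Hence $x(t)\subseteq N_{6n-3}(\Lambda')$.
\end{proof}

Put $R=2h(5+\log_2h)$.

\begin{prop}\label{prop:morse}
If $Z$ contains the vertices of a geodesic $\alpha$ from $x$ to $y$, then $\Lambda(x,y)\subseteq N_R(\alpha)$.
\end{prop}

\begin{proof}
We may assume $x\ne y$. Let $a_0,\dots,a_L$ be the vertices of $\alpha$, and write $\Lambda_{ij}=\Lambda(a_i,a_j)$ and $\alpha_{ij}=\{a_i,\dots,a_j\}$. Repeated bisection and Lemma~\ref{lem:slim} give
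\begin{equation}\label{eq:log}
\Lambda_{ij}\subseteq N_{(p+1)h}(\alpha_{ij})\qquad\text{whenever }0\le j-i\le2^p,\ p\in\mathbb Z_{\ge0}.
\end{equation}
Choose $i<j$ and $w\in\Lambda_{ij}$ so as to maximize $\rho=d(w,\alpha_{ij})$, and let $a_k\in\alpha_{ij}$ be closest to $w$. Set
\[
r=2\rho+2h+1,\qquad i'=\max(i,k-r),\qquad j'=\min(j,k+r).
\]
By Lemma~\ref{lem:slim}(ii), applied twice, some $w'\in\Lambda_{ii'}\cup\Lambda_{i'j'}\cup\Lambda_{j'j}$ satisfies $d(w,w')\le2h$. If $w'\in\Lambda_{ii'}$, then $i'\ne i$, so $i'=k-r$. By maximality of $\rho$, the sphere $w'$ is then within $\rho$ of some $a_l$ with $l\le k-r$. This gives $r\le d(a_l,a_k)\le2\rho+2h$, which is false. Likewise $w'\notin\Lambda_{j'j}$.

So $w'\in\Lambda_{i'j'}$, where $j'-i'\le2r$, and \eqref{eq:log} yields $\rho\le h(5+\log_2r)$. For $\mu=\rho/h$, this implies $\mu\le5+\log_2h+\log_2(2\mu+3)$. Since $\log_2(2\mu+3)\le\mu/2$ for $\mu\ge10$, we conclude that $\rho\le R$.
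\end{proof}

\subsection{Hyperbolicity}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Consider a geodesic triangle in the $1$-skeleton whose corners are distinct vertices $x,y,z$, or more generally vertices with $x\neq z$. Let $Z$ be the set of all vertices on the triangle, and choose a simultaneous surgery of $Z$ with target $\Sigma=\{z\}$. The sphere $z$ is never surgered. Let $t$ be the last time with $z\notin x(t)$. Choosing one sphere in each of $x(0),\dots,x(t)$ and ending with $z$, we get a sequence $\beta\subseteq\Lambda(x,z)$ from $x$ to $z$ whose consecutive terms are at distance at most $1$. (For the last step, either $z\in x(t+1)$, or $t=T$ and $x(t)$ is disjoint from $z$.) By Proposition~\ref{prop:morse} and Lemma~\ref{lem:slim}(ii),
\[
\beta\subseteq N_R([x,z])\qquad\text{and}\qquad\beta\subseteq N_{R+h}([x,y]\cup[y,z]).
\]

Let $q\in[x,z]$, and consider the last term of $\beta$ that is within $R$ of $[x,q]$. If it is $z$, then $d(q,z)\le R$. If not, the next term is within $R$ of $[q,z]$, so $q$ lies on a subsegment of length at most $2R+1$ whose endpoints are within $R$ of $\beta$. In either case $d(q,\beta)\le2R+1$. Therefore
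\[
[x,z]\subseteq N_{3R+h+1}([x,y]\cup[y,z]).
\]
Thus geodesic triangles with corners at vertices are $(3R+h+1)$-slim, and the $1$-skeleton is hyperbolic.
\end{proof}

\subsection{Surgery paths are quasi-geodesics}

The choice of $y$ in the next proof is borrowed from \cite[Proposition 5.1]{HH17}.

\begin{proof}[Proof of Theorem~\ref{thm:qg}]
Let $S_0,\dots,S_K=\Sigma$ be a surgery path, and choose any spheres $s_j\in S_j$. We claim that, with $C=2R+6$,
\begin{equation}\label{eq:rev}
d(s_i,s_j)+d(s_j,s_k)\le d(s_i,s_k)+C\qquad\text{for all }i\le j\le k.
\end{equation}
Suppose first that $k<K$. Let $x=s_i$, let $y$ minimize $\iota$ on $S_k$, and let $\alpha$ be a geodesic from $x$ to $y$. Let $Z$ consist of $S_i$ and the vertices of $\alpha$. By Lemma~\ref{lem:sim}(iii), there are a simultaneous surgery of $Z$ and a time $t$ with $S_i(t)=S_j$, and hence $x(t)\subseteq S_j$.

If $x(t)\cap y(t)=\emptyset$, then $x(t)\subseteq N_R(\alpha)$ by Proposition~\ref{prop:morse}. Otherwise $S_j$ contains a descendant $w$ of $y$, and $\iota(w)\le\iota(y)$. If the path surgered $w$ between $S_j$ and $S_k$, then by \eqref{eq:drop} the system $S_k$ would contain a sphere with smaller $\iota$ than $y$. So $w\in S_k$, and $d(w,y)\le1$. In both cases $d(s_j,\alpha)\le R+1$. As $d(y,s_k)\le1$, this gives \eqref{eq:rev} with constant $2R+4$. The case $k=K$ follows because $d(s_{K-1},s_K)\le1$.

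Now let $f(j)=\max_{l\le j}d(s_0,s_l)$. This function is nondecreasing and grows by at most $1$ at each step. By \eqref{eq:rev}, we have $f(j)-C\le d(s_0,s_j)\le f(j)$. Applying \eqref{eq:rev} and the triangle inequality to $s_0,s_j,s_k$, we get
\[
\big|\,d(s_j,s_k)-(f(k)-f(j))\,\big|\le2C\qquad\text{for all }j\le k.
\]
So $f$ reparameterizes the path as a $(1,2C)$-quasi-geodesic.
\end{proof}

\section{Other complexes}

Every sphere used in the proof of Theorem~\ref{thm:hyp} is a vertex of the triangle or a descendant of one, and every distance bound comes from an edge path through such spheres. The proof therefore applies, with the same constant, to the intrinsic metric of any full subgraph that is closed under surgering its vertices towards one another. This recovers \cite[Theorem 8.4]{HH17}, from which Hilion and Horbez deduce the hyperbolicity of arc complexes, a theorem of Masur and Schleimer \cite{MS13}.

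The hyperbolicity of the free factor complex is due to Bestvina and Feighn \cite{BF14a}. It is derived from Theorems~\ref{thm:hyp} and~\ref{thm:qg} in \cite[Section 8.1]{HH17}, by the method of Kapovich and Rafi \cite{KR14}.

\end{document}
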